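\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{\vspace{-1.8cm}Domination in $r$-tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lcs}{\operatorname{lcs}}

\begin{document}
\maketitle

\begin{abstract}
In an $r$-tournament, every set of $r$ vertices is an edge, and one vertex of each edge is its tail. Kor\'andi and Sudakov found that the domination number of an $r$-tournament can be arbitrarily large even if any $r+1$ vertices span $\lceil r/2\rceil$ edges with a common tail. They asked how many such edges force the domination number to be bounded. In this note we show that the answer is $(1-o(1))r$. More precisely, for an absolute constant $\varepsilon>0$ and all large $r$, requiring $r-r^{1-\varepsilon}$ edges is not enough, whereas $r+2-\lfloor\sqrt{r+1}\rfloor$ edges force a single dominating vertex.
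\end{abstract}

\medskip
An $r$-tournament is obtained from a finite complete $r$-uniform hypergraph by choosing one vertex in each edge, called the tail of the edge. A set $X$ of vertices is dominating if the edges with tail in $X$ cover all the vertices outside $X$, and the domination number is the size of a smallest dominating set. Settling two conjectures of Gy\'arf\'as, Kor\'andi and Sudakov \cite{KS} proved that the domination number of 3-tournaments is unbounded, even when every four vertices are required to span two triples with a common tail. They raised the following problem about higher uniformities.

\begin{PROB}[Kor\'andi--Sudakov] \label{prob}
Find the least integer $i=i(r)$ with the following property. The $r$-tournaments in which any $r+1$ vertices span at least $i$ edges with a common tail have domination number bounded by a function of $r$.
\end{PROB}

A vertex lies in only $r$ of the edges spanned by $r+1$ vertices, so the strongest possible requirement is $i=r$. It is met, for example, when the vertices are ordered and each tail is the first vertex of its edge. Problem \ref{prob} therefore asks how close to transitive an $r$-tournament can look locally while being hard to dominate. Kor\'andi and Sudakov noted that their construction extends to $i=\lceil r/2\rceil$, and that $i=r$ forces a dominating vertex. As far as we know, the resulting bounds $\lceil r/2\rceil<i(r)\le r$ have not been improved (see \cite{CH} for later work on domination in oriented hypergraphs).

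Here we improve both bounds and solve the problem asymptotically. We prove that for $\varepsilon=1/4000$ and all sufficiently large $r$,
\begin{equation} \label{eq:main}
r-r^{1-\varepsilon}\;<\;i(r)\;\le\; r+2-\lfloor\sqrt{r+1}\rfloor .
\end{equation}
The lower bound, which is our main result, follows from Theorem \ref{main}. The upper bound is Theorem \ref{upper}.

\medskip
As in \cite{KS}, the construction starts from a directed graph. A digraph has property $S_k$ if every set of at most $k$ vertices has a common in-neighbor, and its girth is the length of its shortest directed cycle. We need the following result of Anbalagan, Huang, Lovett, Norin, Vetta and Wu, who derived it from a theorem of Haight \cite{H}.

\begin{THM}[\cite{AHLNVW}] \label{AHLNVW}
For every $k$, there are finite digraphs with property $S_k$ and arbitrarily large girth.
\end{THM}

Call $x$ a \emph{source} of a vertex set $A$ if $x\in A$ and $x$ has no in-neighbor in $A$. The idea of Kor\'andi and Sudakov is to make the tail of every edge one of its sources. Property $S_k$ then rules out dominating sets of size $k$. Our task is to choose the sources so that deleting a vertex almost never changes the choice.

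We use the following notion, which is close to that of a stable compression scheme in learning theory (see, e.g., \cite{HK}). Let $f$ be a function on a family of sets. A \emph{certificate} for $f$ at $A$ is a set $W\subseteq A$ such that $f(A')$ is defined and equals $f(A)$ whenever $W\subseteq A'\subseteq A$. We will exhibit many patterns that can only occur nearly disjointly, so that a set of $r+1$ vertices avoids most of them. Then we select one of the absent patterns, and use its absence to find a source. Both choices will have small certificates. All implied constants below are absolute, and $[N]=\{1,\dots,N\}$.

\medskip
We begin with an auxiliary lemma for selecting a number missing from a given set. The obvious rule of taking the smallest missing number may need the whole set as a certificate. The task is a one-sided relative of the search problem FIND1 studied by Goldwasser, Impagliazzo, Pitassi and Santhanam \cite{GIPS}, and our proof uses the standard technique of pairwise independent sampling.

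\begin{LEM} \label{hole}
For every positive integer $K$, there is a function $g_K$ that assigns to each $B\subseteq[2^{12}K]$ with $|B|\le K$ an element of $[2^{12}K]\setminus B$, and has a certificate of size $O(K^{6/7})$ at every such $B$.
\end{LEM}

\begin{proof}
Let $q\ge2$ be the smallest power of 2 with $q^7\ge 32K$, and put $N=q^7$, $G=q^5$ and $\Delta=G/4$. Since $N\le 2^{12}K$, we may ignore the elements larger than $N$, assume that $B\subseteq[N]$, and look for an element of $[N]\setminus B$.

Identify $[N]$ with $\mathbb F_q^7$ and fix distinct linear hyperplanes $H_1,\dots,H_G$. The real vectors $q\mathbf 1_{H_j}-\mathbf 1$ are pairwise orthogonal and have squared norm $(q-1)N$. By Bessel's inequality, every $X\subseteq[N]$ with $|X|\le K\le N/32$ satisfies
\[
\sum_{j=1}^G\bigl(q|X\cap H_j|-|X|\bigr)^2\le qN|X|\le \frac{G^3}{32}=\frac{G\Delta^2}{2}.
\]
So for every such $X$ and every $t\ge1$,
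\begin{equation} \label{eq:sample}
\bigl|\,q|X\cap H_j|-|X|\,\bigr|\ge t\Delta \quad\text{holds for at most $G/(2t^2)$ indices $j$.}
\end{equation}

Now label the elements of $[N]$ by the triples $(a,b,j)\in[q]\times[q]\times[G]$ in lexicographic order. The elements with a given $a$ form a \emph{row}, and those with a given $(a,b)$ form a \emph{group}. Let $B_a$ be the part of $B$ in the rows before row $a$, and set
\[
\sigma(a,b)=|B_a|/\Delta-(a-1)q+b .
\]
The group $(a,b)$ is \emph{open} if each group $(a,b')$ with $b'<b$ contains at least $G/2$ elements of $B$. It is \emph{good} if it is open and $\sigma(a,b)\ge1$. The element $(a,b,j)$ is \emph{active} if its group is open and
\[
q|B_a\cap H_j|\ge\bigl((a-1)q-b\bigr)\Delta .
\]
Note that deleting elements from $B$ creates no new active elements. The right-hand side above equals $|B_a|-\sigma(a,b)\Delta$. Hence by \eqref{eq:sample}, a good group has at least $G/2$ active elements, and a group with $\sigma(a,b)\le -t\le-1$ has at most $G/(2t^2)$.

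The first group is good. The last one is not, as otherwise $|B|\ge(q-1)^2\Delta\ge N/16>K$. Moreover, if all active elements of a good group $(a,b)$ belong to $B$, then the next group is good. This is clear for $b<q$. If $b=q$, then $B$ has at least $qG/2=2q\Delta$ elements in row $a$, so $\sigma(a+1,1)\ge\sigma(a,q)+1$. It follows that the last good group has an active element outside $B$. We define $g_K(B)$ to be the last active element of $[N]\setminus B$.

Let $Z$ be the set of active elements after $g_K(B)$, so $Z\subseteq B$. Apart from at most $G$ elements in the group of $g_K(B)$, the set $Z$ lies in groups that are open but not good, and thus have $\sigma<1$. In any row, at most two groups have $-1<\sigma<1$, and for each integer $t\ge1$ at most one has $-t-1<\sigma\le-t$. Therefore
\[
|Z|\le G+q\Bigl(2G+\sum_{t\ge1}\frac{G}{2t^2}\Bigr)\le 4q^6 .
\]
If $g_K(B)=(a,b,j)$, let $W$ consist of $Z$ and all elements of $B$ that lie in row $a$ or in $H_j$. Then $|W|\le 6q^6=O(K^{6/7})$. For any $B'$ with $W\subseteq B'\subseteq B$, the element $(a,b,j)$ is still active, and all later active elements lie in $Z\subseteq B'$. So $g_K(B')=g_K(B)$.
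\end{proof}

\medskip
Next we describe the patterns. Put $n=r+1$ and $L=2^{12}n$. Let $D$ be a digraph of girth greater than $nL$, and fix a linear order $<$ on its vertex set $V$. Let $\dist(x,y)$ be the length of a shortest directed path from $x$ to $y$ in the whole of $D$, and write $x\succ y$ if $1\le\dist(x,y)\le L$. By the girth assumption, $\succ$ is acyclic on every set $A$ of at most $n$ vertices. A \emph{chain} in such a set $A$ is a sequence $x_1,\dots,x_t$ of its vertices with $x_{j+1}\succ x_j$ for all $j<t$, and $x_t$ is the \emph{top} of the chain. Acyclicity implies that the vertices of a chain are distinct, and that two chains in $A$ list their common vertices in the same order.

Let $\ell=2^{26}$, and let $c$ be a positive integer to be chosen later. For vertex sets $Q$ and $Q'$, write $Q<Q'$ if every vertex of $Q$ is smaller than every vertex of $Q'$. We define \emph{$w$-chains} recursively for words $w$ over the alphabet $\{+,-\}$. If $w$ is empty, a $w$-chain is any chain of $c$ vertices. If $w=+u$, it is a chain that splits into $\ell$ consecutive $u$-chains $Q_1,\dots,Q_\ell$, called its blocks, with $Q_1<\dots<Q_\ell$. If $w=-u$, we require $Q_1>\dots>Q_\ell$ instead. These are the direct and skew sums familiar from permutation patterns. When $w$ has length $t$, a $w$-chain has $c\ell^t$ vertices.

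Let $\lcs(w,w')$ denote the length of a longest common subsequence of $w$ and $w'$.

\begin{LEM} \label{overlap}
If $|A|\le n$, then a $w$-chain and a $w'$-chain in $A$ have at most $c(2\ell)^{\lcs(w,w')}$ common vertices.
\end{LEM}

\begin{proof}
We use induction on the total length of the two words. If one of them is empty, its chain has only $c$ vertices. Otherwise, let $u$ and $u'$ be obtained by removing the first letters of $w$ and $w'$, and let $Q_1,\dots,Q_\ell$ and $Q'_1,\dots,Q'_\ell$ be the blocks of the two chains. Let $P$ be the set of pairs $(a,b)$ with $Q_a\cap Q'_b\ne\emptyset$. The common vertices appear in the same order in both chains, so $P$ can be listed with both coordinates non-decreasing. In particular, $|P|<2\ell$.

If $w$ and $w'$ begin with the same letter, then $\lcs(w,w')\ge\lcs(u,u')+1$, and we are done by applying the induction hypothesis to each pair in $P$.

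If they begin with different letters, then no two pairs in $P$ differ in both coordinates. Indeed, otherwise there are common vertices $x$ and $y$ such that $x$ is in an earlier block than $y$ in both chains, which gives both $x<y$ and $x>y$. So one of the two coordinates is constant on $P$, that is, all common vertices lie in a single block of one of the chains. We apply the induction hypothesis to this block and the other chain, noting that $\lcs(u,w')$ and $\lcs(w,u')$ are at most $\lcs(w,w')$.
\end{proof}

The next lemma shows that the absence of any one of these patterns lets us find a source with a small certificate.

\begin{LEM} \label{source}
Let $w$ be a word of length $t$. There is a function $\tau_w$ that assigns a source to each non-empty set $A$ of at most $n$ vertices containing no $w$-chain, and has a certificate of size $O\bigl((t+1)c\ell^t+\ell^tn^{6/7}\bigr)$ at every such $A$.
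\end{LEM}

\begin{proof}
We give a procedure that finds a source of $A$ and marks some vertices along the way. The marked vertices will form the certificate. Ties between chains are always broken lexicographically.

The procedure maintains a non-empty set $U\subseteq A$ that is \emph{closed}, meaning that no edge of $D$ goes from $A\setminus U$ to $U$. Initially $U=A$, and $U$ changes only through the following operation.

\smallskip\noindent
\emph{Climbing at a vertex $z\in U$.} Mark $z$. If $z$ is a source of $A$, stop the whole procedure and output $z$. Otherwise, mark an in-neighbor of $z$ in $A$, and let
\[
B=\{\dist(x,z):x\in A\}\cap[L],\qquad h=g_n(B).
\]
Take a certificate for $g_n$ at $B$ as in Lemma \ref{hole}, and for each distance in it, mark a vertex of $A$ at that distance to $z$. Then replace $U$ by
\[
U^*=\{x\in U: 1\le\dist(x,z)<h\}.
\]

Since $U$ is closed and $h\ne1$, the set $U^*$ contains the marked in-neighbor of $z$. To see that $U^*$ is closed, let $x'\in A$ be an in-neighbor of some $x\in U^*$. Then $x'\in U$ and $\dist(x',z)\le h$. This distance is not $h$ because $h\notin B$, and it is not 0 by the girth assumption. So $x'\in U^*$. Note also that $x\succ z$ for all $x\in U^*$, and that one climb marks at most $H$ vertices, where $H=O(n^{6/7})$.

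\smallskip\noindent
\emph{Clearing an interval $I$ of $(V,<)$ with a word $v$.} This recursive routine is called only when $U\cap I$ contains no $v$-chain. Unless the procedure stops during the call, it ends with $U\cap I=\emptyset$.

Suppose first that $v$ is empty. If $U\cap I=\emptyset$, do nothing. Otherwise, mark a longest chain in $U\cap I$, which has fewer than $c$ vertices, and climb at its top. Any vertex left in $U\cap I$ would extend this chain, so none is left.

Now suppose that $v=+u$. Set $J=I$, and repeat the following steps as long as $U\cap J$ contains a $u$-chain.
\begin{enumerate}
\item Choose a $u$-chain $Q$ in $U\cap J$ whose largest vertex $y$ with respect to $<$ is as small as possible. Mark $Q$ and climb at its top.
\item Clear $\{x\in J:x<y\}$ with $u$, and then replace $J$ by $\{x\in J:x>y\}$.
\end{enumerate}
When $U\cap J$ has no $u$-chain, finish by clearing $J$ with $u$. The call in step 2 is allowed by the choice of $y$, since $U$ only shrinks. The climb in step 1 removes $y$ from $U$, because $\succ$ is acyclic on $A$. Hence we end with $U\cap I=\emptyset$.

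The chains $Q_1,Q_2,\dots$ chosen in step 1 satisfy $Q_1<Q_2<\cdots$. Also, if $z$ is the top of $Q_j$, then $x\succ z$ for all $x\in Q_{j+1}$. So $\ell$ of these chains would together form a $v$-chain in the original set $U\cap I$. Thus the loop is entered at most $\ell-1$ times, and there are at most $\ell$ calls with the word $u$. The case $v=-u$ is the same with the order $<$ reversed.

\smallskip
Let $f(j)$ be the largest number of vertices that can be marked while clearing with a word of length $j$. We have shown that $f(0)\le c+H$ and $f(j)\le \ell f(j-1)+(\ell-1)(c\ell^{j-1}+H)$. By induction,
\[
f(j)\le(j+1)c\ell^j+(2\ell^j-1)H .
\]
The whole procedure consists of clearing $V$ with $w$. As $U$ never becomes empty, the procedure must stop and output a source, which we define to be $\tau_w(A)$. The set $W$ of marked vertices has size at most $f(t)$.

It remains to check that $W$ is a certificate. Let $W\subseteq A'\subseteq A$. We claim, by induction on the number of steps, that the run on $A'$ chooses the same chains and the same values of $h$ as the run on $A$, and that its current set is always $U\cap A'$. If a search for a chain fails in $A$, it also fails in $A'$. If it succeeds, the chosen chain is marked, so it is present in $A'$, where it has no new competitors. In a climb, $z$ is a source of $A'$ exactly when it is a source of $A$, because we marked an in-neighbor whenever there was one. Finally, the set of distances computed in $A'$ is a subset of $B$ containing the certificate for $g_n$, so $h$ is unchanged. This proves the claim, and so $\tau_w(A')=\tau_w(A)$.
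\end{proof}

\medskip
We can now define the tournament. Assume that $r$ is large, and let $p$ be the largest integer with $2^{521p}\le n^{1/7}$. Set
\[
M=2^{7p},\qquad K=2^{-12}M,\qquad c=\Bigl\lceil \frac{2n}{K\ell^{20p}}\Bigr\rceil,\qquad m=c\ell^{20p}.
\]
Since $\ell^{20p}=2^{520p}\le n/K$, we have $2n/K\le m\le 3n/K$.

We choose words $w_1,\dots,w_M$ of length $20p$ such that $\lcs(w_a,w_b)<19p$ for $a\ne b$, by the usual greedy argument for deletion codes (see \cite{L}). A word $w'$ of length $20p$ with $\lcs(w,w')\ge19p$ is obtained from $w$ by deleting $p$ letters and inserting $p$ letters. So each chosen word excludes at most
\[
\binom{20p}{p}^2 2^p\le(800e^2)^p<2^{13p}
\]
of the $2^{20p}$ words, itself included, and we can choose $M$ of them.

For a non-empty set $A$ of at most $n$ vertices, let $B(A)$ be the set of $a\in[M]$ such that $A$ contains a $w_a$-chain. Each such chain has $m$ vertices. By Lemma \ref{overlap}, two of them with different indices share at most $c(2\ell)^{19p}=m/M$ vertices. Hence $K$ chains with different indices would cover at least $Km-\binom K2 m/M>Km/2\ge n$ vertices of $A$, which is impossible. So $|B(A)|<K$, and we may define
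\[
w(A)=w_{g_K(B(A))},\qquad \tau(A)=\tau_{w(A)}(A).
\]
The second definition makes sense because $A$ contains no $w(A)$-chain. Let $T_D$ be the $r$-tournament on $V$ in which the tail of each edge $A$ is $\tau(A)$. In view of Theorem \ref{AHLNVW}, the next result gives the lower bound in \eqref{eq:main}.

\begin{THM} \label{main}
Let $\varepsilon=1/4000$ and let $r$ be sufficiently large. For every $k$, if $D$ has property $S_k$ and girth greater than $2^{12}(r+1)^2$, then the domination number of $T_D$ is greater than $k$, and any $r+1$ vertices of $T_D$ span at least $r-r^{1-\varepsilon}$ edges with a common tail.
\end{THM}

\begin{proof}
Let $X$ be a set of at most $k$ vertices, and let $v$ be a common in-neighbor of $X$. Then $v\notin X$, as $D$ has no loops. No vertex of $X$ is a source of a set containing $v$. Since all tails are sources, $v$ lies in no edge with tail in $X$, so $X$ is not dominating.

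Now let $A$ be a set of $n=r+1$ vertices. Take a certificate for $g_K$ at $B(A)$ from Lemma \ref{hole}, pick a $w_a$-chain in $A$ for each $a$ in it, and let $W_1$ be the union of these chains. If $W_1\subseteq A'\subseteq A$ and $A'\neq\emptyset$, then $B(A')$ is a subset of $B(A)$ containing this certificate, so $w(A')=w(A)$. Let $W_2$ be the certificate for $\tau_{w(A)}$ at $A$ given by Lemma \ref{source}. Then $W=W_1\cup W_2$ is a certificate for $\tau$ at $A$. Using $m\le 3n/K$, $K=2^{7p-12}$ and $\ell^{20p}\le 2^{-p}n^{1/7}$, we get
\[
|W|=O\bigl(mK^{6/7}+pm+\ell^{20p}n^{6/7}\bigr)=O(2^{-p}n)=O\bigl(n^{1-1/3647}\bigr),
\]
where the last step follows from the maximality of $p$. So $|W|\le r^{1-\varepsilon}$ for large $r$. For every $x\in A\setminus W$, the edge $A\setminus\{x\}$ has tail $\tau(A)$, which completes the proof.
\end{proof}

\medskip
For the upper bound in \eqref{eq:main}, we extend the notion of a tail to larger and larger sets by majority vote. A similar rule was used by Gopalan, Nisan, Servedio, Talwar and Wigderson \cite{GNSTW} to recover a Boolean function of low sensitivity from its values on a Hamming ball.

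\begin{THM} \label{upper}
Let $r\ge3$, and let $T$ be an $r$-tournament on at least $r$ vertices. If any $r+1$ vertices span at least $r+2-\lfloor\sqrt{r+1}\rfloor$ edges with a common tail, then $T$ has a dominating vertex.
\end{THM}

\begin{proof}
Put $s=\lfloor\sqrt{r+1}\rfloor-1\ge1$, and let $\tau(A)$ be the tail of the edge $A$. We extend $\tau$ to all sets $A$ with $|A|>r$ so that $\tau(A\setminus\{x\})=\tau(A)$ for all but at most $s$ vertices $x\in A$. For $|A|=r+1$, this is possible by assumption.

Suppose that $|A|=a\ge r+2$ and that the smaller sets have been dealt with. Color each $x\in A$ by $\tau(A\setminus\{x\})$. If $x$ and $y$ have different colors, then $\tau(A\setminus\{x,y\})$ differs from the color of $x$ or from that of $y$. So there are at most $sa$ pairs with different colors. If a largest color class has size $a-t$, then the number of such pairs is at least $at/2$, and also at least $t(a-t)$. The first estimate gives $t\le2s$. As $a>(s+1)^2\ge3s+1$, we get $t\le a-s-1$. If $t\ge s+1$, it follows that
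\[
t(a-t)\ge(s+1)(a-s-1)=sa+a-(s+1)^2>sa,
\]
a contradiction. Thus $t\le s$, and we let $\tau(A)$ be the color of the largest class.

Let $z$ be the value of $\tau$ on the whole vertex set, and let $v$ be any other vertex. Since $r+1\ge s+2$, every set of more than $r$ vertices has a vertex other than $v$ whose deletion does not change $\tau$. Starting from the whole vertex set and deleting such vertices one by one, we reach an edge that contains $v$ and has tail $z$. So $\{z\}$ is dominating.
\end{proof}

\medskip \noindent
\textbf{Remarks.}
\begin{itemize}
\item We have not determined the order of magnitude of $r-i(r)$. By \eqref{eq:main} it lies between $\sqrt r-3$ and $r^{1-\varepsilon}$. We did not optimize $\varepsilon$, but deciding whether $r-i(r)=r^{1/2+o(1)}$ seems to require a new idea.

\item If we only want to exclude a dominating vertex, Lemma \ref{hole} gives a better exponent. Order $[2^{12}(r+1)]$ cyclically, and let the tail of $A$ be the first element of $A$ after $g_{r+1}(A)$. An edge with tail $x$ never contains the predecessor of $x$, so no vertex is dominating. A certificate for $g_{r+1}$ together with the tail is a certificate for this rule, so any $r+1$ vertices span $r-O(r^{6/7})$ edges with a common tail.

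\item Kor\'andi and Sudakov also asked for the largest domination number of a 3-tournament on $N$ vertices (see \cite{CH} as well), and noted the upper bound $\log_2N$. For graph tournaments this bound is asymptotically tight, but for 3-tournaments it is not.
\begin{THM}
Every 3-tournament on $N$ vertices has domination number at most $(1+o(1))\ln N/\ln\ln N$.
\end{THM}
\begin{proof}
Suppose the domination number is greater than $k$. For $v\ne x$, draw an edge from $v$ to $x$ if no triple containing $v$ has tail $x$. This digraph has property $S_k$. It has no directed triangle, since the corresponding triple could not have a tail. For any vertex set $U$, each of the $|U|^k$ ordered $k$-tuples from $U$ has a common in-neighbor, so some vertex has at least $N^{-1/k}|U|$ out-neighbors in $U$.

If $k^2>N^{1/k}\ln N$, we can therefore greedily find a set $Y$ of at most $k^2$ vertices whose out-neighborhoods cover all the vertices. Split $Y$ into at most $k$ parts of size at most $k$, take a common in-neighbor of each part, and let $x$ be a common in-neighbor of these. Then $x$ has a walk of length 2 to every vertex of $Y$, and one of them sends an edge to $x$. This gives a directed triangle. Hence $k^2\le N^{1/k}\ln N$, which implies $k\le(1+o(1))\ln N/\ln\ln N$.
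\end{proof}
\end{itemize}

\end{document}
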